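\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathbf{vect}}
\newcommand{\rmod}[1]{\mathbf{mod}_{\cC}\text{-}#1}
\newcommand{\lmod}[1]{#1\text{-}\mathbf{mod}}
\newcommand{\bimod}[1]{#1\text{-}\mathbf{bimod}_{\cC}}
\newcommand{\loc}[1]{\cC_{#1}^{\mathrm{loc}}}
\newcommand{\lact}{\triangleright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\iEnd}{\underline{\End}}

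\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Centers of algebras and the classification of fully dualizable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a finite braided tensor category over an algebraically closed field of any characteristic. We determine when the relative Deligne product of two exact $\cC$-module categories is exact. For exact algebras $A$ and $B$ in $\cC$, the ideals of $A\otimes B$ correspond bijectively to the ideals of the product of the left center of $A$ with the right center of $B$. It follows that an exact module category is fully exact, in the sense of Gainutdinov and Laugwitz, if and only if its right center is separable, and fully dualizable if and only if both centers are separable.

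We then classify the fully dualizable module categories in terms of Picard groups. Although there may be a continuum of indecomposable ones, they always fall into finitely many families. Each family is parametrized, with finite fibers, by the Picard group of the local modules over a separable commutative algebra.

For the small quantum group of any simple Lie algebra at an odd root of unity, we show that every indecomposable fully exact module category is invertible. This implies the conjecture of Gainutdinov and Laugwitz that the category of vector spaces is not fully exact.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The module categories over a finite braided tensor category $\cC$ form a monoidal $2$-category under the relative Deligne product $\boxtimes_\cC$. By the cobordism hypothesis, its fully dualizable objects are the ones relevant to topological field theory. For a braided fusion category in characteristic zero, these are the semisimple module categories, and only finitely many of them are indecomposable \cite[Cor.~9.1.6]{EGNO}.

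Gainutdinov and Laugwitz \cite{GL} found that the non-semisimple situation is quite different. The exact module categories of \cite{EO} are not closed under $\boxtimes_\cC$. They call $\cM$ \emph{fully exact} if $\cN\boxtimes_\cC\cM$ is exact whenever $\cN$ is, \emph{op-fully exact} if the same holds for $\cM\boxtimes_\cC\cN$, and \emph{perfect} if it has both properties. They prove that the perfect module categories are the fully dualizable ones and propose them as a model for finite tensor $2$-categories. For Sweedler's Hopf algebra they classify these objects and find two one-parameter families.

This leaves two basic questions. Which products of exact module categories are exact? And in what sense is the $2$-category of perfect module categories finite? In this paper we answer both for every $\cC$.

\subsection{Products of exact module categories}

An algebra $A$ in $\cC$ has a left center $Z^l(A)$ and a right center $Z^r(A)$. These are commutative algebras that depend only on the module category $\cM=\rmod{A}$, and we also denote them by $Z^l(\cM)$ and $Z^r(\cM)$. Our first result reduces the exactness problem to the two centers that face each other in the product.

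\begin{introtheorem}[See Theorem~\ref{thm:ideals} and Corollary~\ref{cor:product}]\label{thm:A}
Let $A$ and $B$ be exact algebras in $\cC$. Intersection with $Z^l(A)\otimes Z^r(B)$ is a bijection from the ideals of $A\otimes B$ to the ideals of $Z^l(A)\otimes Z^r(B)$, and it preserves products of ideals.

Hence, for exact $\cM$ and $\cN$, the product $\cM\boxtimes_\cC\cN$ is exact if and only if the algebra $Z^l(\cM)\otimes Z^r(\cN)$ is exact. In that case, the indecomposable summands of $\cM\boxtimes_\cC\cN$ correspond to the simple factors of this algebra.
\end{introtheorem}

A simple algebra over a field is separable exactly when its center is. Theorem~\ref{thm:A} yields a braided version of this statement.

\begin{introtheorem}[See Theorem~\ref{thm:separable}]\label{thm:B}
An exact $\cC$-module category is fully exact if and only if its right center is separable, and op-fully exact if and only if its left center is separable. It is fully dualizable if and only if both centers are separable.
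\end{introtheorem}

In particular, although perfect module categories need not be separable \cite[Sec.~8.4]{GL}, their centers always are.

\subsection{The classification of perfect module categories}

For a simple commutative algebra $V$ in $\cC$, the local $V$-modules form a finite braided tensor category $\loc{V}$. Its Picard group $\Pic(\loc{V})$ consists of the Morita classes of Azumaya algebras $D$ in $\loc{V}$. If $A$ is a simple algebra with right center $V$, we can twist it to the algebra $D\otimes_VA$. Our main result says that such twisting accounts for all the moduli of perfect module categories.

\begin{introtheorem}[See Theorems~\ref{thm:finite} and~\ref{thm:classification}]\label{thm:C}
Up to isomorphism, $\cC$ contains only finitely many simple separable commutative algebras. Moreover, there are finitely many simple algebras $A_1,\dots,A_n$, with separable right centers $V_1,\dots,V_n$, such that
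\[
\coprod_{i=1}^n\Pic(\loc{V_i})\longrightarrow
\left\{\begin{array}{c}\text{indecomposable perfect $\cC$-module}\\ \text{categories, up to equivalence}\end{array}\right\},
\qquad D\longmapsto \rmod{(D\otimes_{V_i}A_i)},
\]
is a well-defined surjection with finite fibers.
\end{introtheorem}

This is a form of Ocneanu rigidity that needs no assumption on semisimplicity, on the non-degeneracy of the braiding, or on the characteristic. The Picard groups cannot be omitted, as the example of Sweedler's Hopf algebra shows.

\subsection{Small quantum groups}

In \cite[Sec.~8.3]{GL} it is shown that $\Vect$ is not fully exact over $u_q(\mathfrak{sl}_2)$, and the same is conjectured for every simple Lie algebra $\mathfrak g$. We prove a stronger statement.

\begin{introtheorem}[See Theorem~\ref{thm:uq}]\label{thm:D}
Let $\cC=\lmod{u_q(\mathfrak g)}$, with $q$ of odd order and the standard braiding. Every indecomposable fully exact $\cC$-module category is invertible. In particular, $\Vect$ is not fully exact.
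\end{introtheorem}

\subsection{Relation to earlier work}

Our model is the theory of separable and Azumaya algebras of Auslander and Goldman \cite{AG}. Azumaya algebras in braided categories were introduced in \cite{VZ} and related to invertible module categories in \cite{DN}. Left and right centers, and their relation to $\alpha$-induction and local modules, were developed in \cite{Ost,VZ,FFRS}. The preparatory results of Section~\ref{sec:centers} adapt this material, together with the description of surjective tensor functors in \cite{BN}.

For non-degenerate braided fusion categories in characteristic zero, module categories are classified by two \'etale algebras and an equivalence between their categories of local modules \cite{DNO}. Theorem~\ref{thm:C} is in the same spirit. Commutative exact algebras and Lagrangian algebras beyond the semisimple case are studied in \cite{SY1,SY2}, and finite tensor $2$-categories in \cite{DSZ}.

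We rely on the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ}, which translates exactness into a statement about ideals. Proving finiteness by means of open orbits is a standard method, used for instance in \cite{Ste}. Finiteness of separable algebra structures on a \emph{fixed} object is proved in \cite{AGP}. In Theorem~\ref{thm:C} the underlying object is allowed to vary, and there commutativity is essential.

\subsection{Outlook}

Two related problems are not settled here.
\begin{enumerate}
\item It is asked in \cite[Sec.~6.3]{GL} whether fully exact module categories are perfect in characteristic zero. By Theorem~\ref{thm:B}, this asks whether separability of one center of a simple algebra forces separability of the other.
\item Theorem~\ref{thm:C} leaves the Picard groups to be computed. For small quantum groups this is done in \cite{DEN}, under further restrictions on the order of $q$.
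\end{enumerate}

\subsection{Summary of content}

Section~\ref{sec:centers} collects background and describes the image of $\alpha$-induction. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:products}. In Section~\ref{sec:azumaya} we prove a double centralizer theorem, which is combined with a rigidity argument in Section~\ref{sec:classification} to give Theorem~\ref{thm:C}. Section~\ref{sec:hopf} treats finite group schemes and small quantum groups.

\subsection{Conventions}

The field $\Bbbk$ is algebraically closed, and $\cC$ is a strict finite braided tensor category over $\Bbbk$ with braiding $\psi$. Module categories are finite. Algebras are unital with product $m$, ideals are two-sided, and simple algebras are non-zero. For subobjects $I,J$ of an algebra, $IJ$ is the image of $I\otimes J$ under $m$. Left and right actions are denoted by $\lambda$ and $\rho$.

As in \cite{GL}, the algebra $A\otimes B$ has product $(m\otimes m)(\id\otimes\psi_{B,A}\otimes\id)$, and $A^\psi$ is the object $A$ with product $m\psi_{A,A}$. An algebra is \emph{separable} if $m$ has a section as a morphism of bimodules.

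The \emph{mirror} of a statement is the same statement for $\cC$ with the opposite tensor product and braiding $\psi_{Y,X}$. Mirroring exchanges left and right, exchanges $A\otimes B$ and $B\otimes A$, and does not change ideals or separability.

\section{Exact algebras and their centers}\label{sec:centers}

We first state the results from the literature that we use. We then define the two centers and show that the right center describes the image of $\alpha$-induction.

\subsection{Exact module categories}

Every $\cC$-module category is equivalent to the category $\rmod{A}$ of right modules over an algebra $A$ in $\cC$. We call $A$ exact, fully exact or perfect if $\rmod{A}$ has the corresponding property.

\begin{theorem}[{\cite[Thm.~7.1]{CSZ}}]\label{thm:CSZ}
An algebra in a finite tensor category is exact if and only if it has no non-zero nilpotent ideals, if and only if it is a finite product of simple algebras.
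\end{theorem}

Thus $\rmod{A}$ is exact and indecomposable precisely when $A$ is simple. The same holds for left $A$-modules, viewed as a right $\cC$-module category.

\begin{proposition}[{\cite{EO}, \cite[Chs.~6 and 7]{EGNO}}]\label{prop:EO}
Let $\cM$ be an indecomposable exact $\cC$-module category and $M$ a non-zero object of $\cM$.
\begin{enumerate}[(i)]
\item Every object of $\cM$ is a subquotient of $X\lact M$ for some $X$ in $\cC$, and every $\cC$-module functor with source $\cM$ is exact.
\item The functor $\iHom(M,-)\colon\cM\to\rmod{\iEnd(M)}$ is an equivalence of $\cC$-module categories.
\item If $A$ is simple, then $\bimod{A}$ is a finite tensor category with the same Frobenius--Perron dimension as $\cC$.
\item A surjective tensor functor $\cC\to\cD$ of finite tensor categories makes $\cD$ an indecomposable exact $\cC$-module category.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Secs.~3.3, 5, 6]{GL}}]\label{prop:GL}
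We have $\rmod{A}\boxtimes_\cC\rmod{B}\simeq\rmod{(A\otimes B)}$. Fully exact and op-fully exact module categories are exact, and separable algebras are perfect. A module category is fully dualizable if and only if it is perfect.
\end{proposition}

\subsection{Centralizers and $\alpha$-induction}

\begin{definition}
Let $N$ be an $A$-bimodule. Its \emph{right centralizer} $N^r$ is the largest subobject $W\subseteq N$ such that $\lambda=\rho\,\psi_{A,W}$ on $A\otimes W$. Its \emph{left centralizer} $N^l$ is the largest subobject $W$ such that $\rho=\lambda\,\psi_{W,A}$ on $W\otimes A$. The \emph{centers} of $A$ are $Z^r(A)=A^r$ and $Z^l(A)=A^l$.
\end{definition}

The centralizers exist by rigidity of $\cC$. For a morphism of algebras $A\to E$, the centralizer $E^r$ is a subalgebra of $E$. In particular, both centers are commutative subalgebras of $A$. If two subalgebras generate $E$, then $Z^r(E)$ is the intersection of their right centralizers in $E$.

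For $X$ in $\cC$, let $\alpha(X)$ be the object $X\otimes A$ with the regular right action and with left action $(\id\otimes m)(\psi_{A,X}\otimes\id)$. This defines an exact monoidal functor $\alpha\colon\cC\to\bimod{A}$. A morphism $f\colon X\to N$ extends to the morphism of right modules $\rho(f\otimes\id)$, and this extension is left linear exactly when $f$ factors through $N^r$. Therefore
\begin{equation}\label{eq:adj}
\Hom_{\bimod{A}}(\alpha(X),N)\cong\Hom_\cC(X,N^r).
\end{equation}
Let $\cD_A$ be the full subcategory of $\bimod{A}$ on the subquotients of the bimodules $\alpha(X)$. For a commutative algebra $V$, we regard $\rmod{V}$ as a monoidal category under $\otimes_V$, where $V$ acts from the left on a right module $W$ by $\rho\,\psi_{V,W}$.

\begin{lemma}\label{lem:image}
Let $A$ be a simple algebra and $V=Z^r(A)$.
\begin{enumerate}[(i)]
\item The algebra $V$ is simple, and $\alpha(X)^r=X\otimes V$.
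\item The functor $\rmod{V}\to\cD_A$, $W\mapsto W\otimes_VA$, is a monoidal equivalence with quasi-inverse $N\mapsto N^r$. Here $A$ acts from the left on $W\otimes_VA$ through $\psi_{A,W}$.
\item For $N$ in $\cD_A$, the maps $I\mapsto I\cap N^r$ and $J\mapsto JA$ are inverse bijections between the sub-bimodules of $N$ and the right $V$-submodules of $N^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:EO}(iii), $\cD_A$ is a finite tensor category, and $\alpha\colon\cC\to\cD_A$ is surjective by construction. Hence $\cD_A$ is an indecomposable exact $\cC$-module category with action $X\lact N=\alpha(X)\otimes_AN$. By \eqref{eq:adj}, we have $\iHom(A,N)=N^r$, and $\iEnd(A)$ is the algebra $V$, acting on $N^r$ by $\rho$.

Proposition~\ref{prop:EO}(ii) now shows that $N\mapsto N^r$ is a $\cC$-linear equivalence $\cD_A\to\rmod{V}$. So $V$ is simple. The $\cC$-linear structure is the inclusion $X\otimes N^r\subseteq(X\lact N)^r$, which is therefore an equality. Taking $N=A$ gives (i).

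The left adjoint of $N\mapsto N^r$ is $W\mapsto W\otimes_VA$. It is monoidal via the canonical isomorphisms $(W\otimes_VA)\otimes_A(W'\otimes_VA)\cong(W\otimes_VW')\otimes_VA$. This gives (ii). Since $\cD_A$ is closed under sub-bimodules and $I^r=I\cap N^r$, Part (iii) follows from (ii).
\end{proof}

By mirroring, $Z^l(A)$ is simple as well. Centers commute with finite products of algebras, so both centers of an exact algebra are exact.

\subsection{Morita invariance}

\begin{definition}
Let $X$ be an $(A',A)$-bimodule. Suppose that a commutative algebra $U$ is identified with both left centers, and $V$ with both right centers. We call $X$ \emph{$U$-central} if $\lambda=\rho\,\psi_{U,X}$ on $U\otimes X$. We call it \emph{$V$-central} if $\rho=\lambda\,\psi_{X,V}$ on $X\otimes V$.
\end{definition}

Both properties pass to tensor products of bimodules over algebras with these centers.

\begin{lemma}\label{lem:morita}
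Let $X$ be an invertible $(A',A)$-bimodule. There are unique algebra isomorphisms $Z^l(A)\cong Z^l(A')$ and $Z^r(A)\cong Z^r(A')$ for which $X$ is central on both sides. They are compatible with composition of Morita equivalences.
\end{lemma}

\begin{proof}
Write $\alpha'$ for the $\alpha$-induction of $A'$. For $Y$ in $\cC$, the braiding
\[
\psi_{X,Y}\colon\ X\otimes_A\alpha(Y)\cong X\otimes Y\longrightarrow Y\otimes X\cong\alpha'(Y)\otimes_{A'}X
\]
is an isomorphism of $(A',A)$-bimodules. As $X$ is invertible, \eqref{eq:adj} identifies the bimodule morphisms from the source to $X$ with $\Hom(Y,Z^r(A))$, and those from the target to $X$ with $\Hom(Y,Z^r(A'))$. We obtain a natural bijection between these two spaces, under which $f$ corresponds to the unique $f'$ satisfying
\[
\rho(\id\otimes f)=\lambda(f'\otimes\id)\psi_{X,Y}.
\]
The resulting isomorphism $Z^r(A)\cong Z^r(A')$ is thus characterized by the centrality of $X$. This characterization, together with commutativity of the centers, shows that it is unital, multiplicative and compatible with composition. The statement for left centers is the mirror statement.
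\end{proof}

\section{Exactness of relative Deligne products}\label{sec:products}

In this section we compare the ideals of $A\otimes B$ with those of the product of the centers, one factor at a time. We then characterize fully exact, perfect and invertible module categories.

\subsection{Ideals of a tensor product}

\begin{lemma}\label{lem:onesided}
Let $A$ be any algebra and $B$ an exact algebra with right center $V$. The maps $I\mapsto I\cap(A\otimes V)$ and $J\mapsto JB$ are inverse bijections between the ideals of $A\otimes B$ and the ideals of $A\otimes V$. They preserve products.
\end{lemma}

\begin{proof}
An ideal of a finite product of algebras is a product of ideals, so we may assume that $B$ is simple. As a bimodule over its subalgebra $B$, the algebra $A\otimes B$ is $\alpha(A)$. Its right centralizer is $A\otimes V$ by Lemma~\ref{lem:image}(i). By Lemma~\ref{lem:image}(iii), the two maps are inverse bijections between $B$-sub-bimodules of $A\otimes B$ and right $V$-submodules of $A\otimes V$.

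If $I$ is an ideal of $A\otimes B$, then $I\cap(A\otimes V)$ is an ideal of the subalgebra $A\otimes V$. Conversely, let $J$ be an ideal of $A\otimes V$. Then $JB$ is a $B$-sub-bimodule. Since $BA=AB$ inside $A\otimes B$, we have
\[
A(JB)\subseteq JB\qquad\text{and}\qquad (JB)A=JAB\subseteq JB,
\]
so $JB$ is an ideal. Finally, for a second ideal $J'$ we have $B(J'B)=J'B$, and hence $(JB)(J'B)=(JJ')B$.
\end{proof}

\begin{theorem}\label{thm:ideals}
Let $A$ and $B$ be exact algebras, $U=Z^l(A)$ and $V=Z^r(B)$. The maps $I\mapsto I\cap(U\otimes V)$ and $J\mapsto AJB$ are inverse bijections between the ideals of $A\otimes B$ and the ideals of $U\otimes V$. They preserve inclusions and products.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:onesided} passes from $A\otimes B$ to $A\otimes V$. Its mirror, applied to the exact algebra $A$, passes from $A\otimes V$ to $U\otimes V$.
\end{proof}

\begin{corollary}\label{cor:product}
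Let $\cM$ and $\cN$ be exact $\cC$-module categories. Then $\cM\boxtimes_\cC\cN$ is exact if and only if $Z^l(\cM)\otimes Z^r(\cN)$ is exact. If so, its indecomposable summands are in bijection with the simple factors of $Z^l(\cM)\otimes Z^r(\cN)$.
\end{corollary}

\begin{proof}
The bijection of Theorem~\ref{thm:ideals} matches nilpotent ideals with nilpotent ideals, and maximal ideals with maximal ideals. Now apply Theorem~\ref{thm:CSZ} and Proposition~\ref{prop:GL}.
\end{proof}

\subsection{Separable centers}

If $V$ is commutative, then $m\colon V\otimes V\to V$ is a morphism of algebras. We denote its kernel by $K_V$. For simple $V$, this is a maximal ideal.

\begin{theorem}\label{thm:separable}
Let $B$ be an exact algebra with right center $V$. The following are equivalent:
\begin{enumerate}[(i)]
\item $B$ is fully exact.
\item $V\otimes V$ is exact.
\item $V$ is separable.
\end{enumerate}
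Likewise, $B$ is op-fully exact if and only if $Z^l(B)$ is separable. Hence $\rmod{B}$ is fully dualizable if and only if both centers of $B$ are separable.
\end{theorem}

\begin{proof}
Assume (i). Since $V$ is exact, so is $V\otimes B$. As $Z^l(V)=V$, Corollary~\ref{cor:product} gives (ii).

Assume (ii). Then $V\otimes V$ is a product of simple algebras, so $K_V$ has a complementary ideal $K'$, and $m$ restricts to an isomorphism $K'\to V$. Its inverse commutes with left multiplication by $V\otimes\one$ and with right multiplication by $\one\otimes V$. It is therefore a bimodule section of $m$, which proves (iii).

Assume (iii), and let $A$ be exact. The algebra $Z^l(A)$ is exact, and $V$ is fully exact by Proposition~\ref{prop:GL}. Thus $Z^l(A)\otimes V$ is exact, and so is $A\otimes B$ by Corollary~\ref{cor:product}. This proves (i).

The remaining claims follow by mirroring and from Proposition~\ref{prop:GL}.
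\end{proof}

An algebra is called \emph{Azumaya} if its category of modules is an invertible module category.

\begin{lemma}\label{lem:invertible}
An algebra $A$ is Azumaya if and only if it is simple and $Z^r(A)=\one$. In this case $Z^l(A)=\one$ as well.
\end{lemma}

\begin{proof}
The functor $\alpha$ is the centralizer functor of \cite{GL} for the reverse braiding. Reversing the braiding only reverses the order of the factors in $\boxtimes_\cC$, so it does not affect invertibility. By \cite[Sec.~7.1]{GL}, $A$ is therefore Azumaya if and only if $\alpha$ is an equivalence.

If $\alpha$ is an equivalence, then $A$ is a simple bimodule and $Z^r(A)=\one$ by \eqref{eq:adj}. Conversely, let $A$ be simple with $Z^r(A)=\one$. Then $\alpha$ identifies $\cC$ with the tensor subcategory $\cD_A$, by Lemma~\ref{lem:image}. This subcategory has the same Frobenius--Perron dimension as $\bimod{A}$, so the two coincide \cite[Prop.~6.3.3]{EGNO}. The last claim follows by mirroring.
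\end{proof}

\begin{corollary}\label{cor:only-unit}
If $\one$ is the only simple separable commutative algebra in $\cC$, then every indecomposable fully exact $\cC$-module category is invertible.
\end{corollary}

\begin{proof}
Its right center is simple and separable, hence equal to $\one$.
\end{proof}

\section{Azumaya algebras over the center}\label{sec:azumaya}

This section compares simple algebras that have the same centers. Throughout, $A$ is a simple algebra, $U=Z^l(A)$ and $V=Z^r(A)$.

A right $V$-module $W$ is \emph{local} if $\rho\,\psi_{V,W}\psi_{W,V}=\rho$. The local modules form a finite braided tensor category $\loc{V}\subseteq\rmod{V}$, with braiding induced by $\psi$ \cite[Thm.~B]{SY1}. An algebra in $\loc{V}$ is the same as an algebra $D$ in $\cC$ together with a morphism of algebras $V\to Z^l(D)\cap Z^r(D)$. Its ideals and centers in $\cC$ are $V$-submodules, so they agree with those computed in $\loc{V}$. By Lemma~\ref{lem:invertible}, $D$ is Azumaya in $\loc{V}$ if and only if it is simple with $Z^r(D)=V$, and then $Z^l(D)=V$ too.

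\subsection{Central bimodules}

The category $\cD_A$ was described above using the right center. It has a second description in terms of the left center.

\begin{proposition}\label{prop:central}
An $A$-bimodule $N$ lies in $\cD_A$ if and only if it is $U$-central. If, in addition, $N$ is $V$-central, then $N\cong W\otimes_VA$ for the local module $W=N^r$.
\end{proposition}

\begin{proof}
We identify $A$-bimodules with left modules over $A\otimes A^\psi$ by letting $A^\psi$ act through $\rho\,\psi_{A,N}$. The algebra $A^\psi$ has the same ideals as $A$, so it is simple. A subobject $W$ lies in $Z^r(A^\psi)$ when $m\psi_{W,A}\psi_{A,W}=m\psi_{A,W}$, that is, when $m\psi_{W,A}=m$. Hence $Z^r(A^\psi)=U$.

By Theorem~\ref{thm:ideals}, the maximal ideal $K_U\subset U\otimes U$ generates a maximal ideal of $A\otimes A^\psi$. Let $Q$ be the simple quotient. A bimodule is annihilated by $K_U$ exactly when the two actions of $U$ agree. Thus the $U$-central bimodules are the left $Q$-modules, and these form an indecomposable exact right $\cC$-module category containing $A$. By the mirror of Proposition~\ref{prop:EO}(i), they are precisely the subquotients of the objects $A\otimes X$, for $X$ in $\cC$.

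As a bimodule, $A\otimes X$ has the regular left action and the right action $(m\otimes\id)(\id\otimes(\psi_{A,X})^{-1})$. By naturality of the braiding, $\psi_{A,X}\colon A\otimes X\to\alpha(X)$ is an isomorphism of bimodules. This proves the first claim.

Now let $N$ be $V$-central as well. On $V\otimes W$ we have $\lambda=\rho\,\psi_{V,W}$, because $W=N^r$ and $V\subseteq A$. On $W\otimes V$ we have $\rho=\lambda\,\psi_{W,V}$. Hence $W$ is local, and $N\cong W\otimes_VA$ by Lemma~\ref{lem:image}.
\end{proof}

\subsection{Twisting by Azumaya algebras}

The monoidal functor of Lemma~\ref{lem:image}(ii) sends an algebra $D$ in $\loc{V}$ to an algebra $D\otimes_VA$ in $\bimod{A}$. This is an algebra in $\cC$ equipped with a morphism from $A$. It is the quotient of $D\otimes A$ by the ideal generated by $K_V$. The same functor preserves Morita equivalences, so the Morita class of $D\otimes_VA$ depends only on the Morita class of $D$ in $\loc{V}$.

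\begin{lemma}\label{lem:twist}
If $D$ is Azumaya in $\loc{V}$, then $E=D\otimes_VA$ is simple, with left center $U$ and right center $V$.
\end{lemma}

\begin{proof}
We have $Z^l(D)=V=Z^r(A)$, and $K_V$ is maximal. So $E$ is simple by Theorem~\ref{thm:ideals}. The right centralizer of $A$ in $E$ is $D$ by Lemma~\ref{lem:image}. As $D$ and $A$ generate $E$, we get $Z^r(E)=Z^r(D)=V$.

The $A$-bimodule $E$ lies in $\cD_A$, so it is $U$-central. This says that $U\subseteq Z^l(E)$. Choose an Azumaya algebra $D'$ such that $D'\otimes_VD$ is Morita equivalent to $V$ in $\loc{V}$. Then $D'\otimes_VE=(D'\otimes_VD)\otimes_VA$ is Morita equivalent to $A$. Applying the previous inclusion twice, and then Lemma~\ref{lem:morita}, we find
\[
U\subseteq Z^l(E)\subseteq Z^l(D'\otimes_VE)\cong U.
\]
All these objects have finite length, so $Z^l(E)=U$.
\end{proof}

The converse is the following double centralizer theorem.

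\begin{proposition}\label{prop:double}
Let $A$ be a subalgebra of a simple algebra $E$ with $Z^l(E)=U$ and $Z^r(E)=V$. Then the right centralizer $D$ of $A$ in $E$ is an Azumaya algebra in $\loc{V}$, and multiplication is an isomorphism of algebras $D\otimes_VA\to E$.
\end{proposition}

\begin{proof}
The $A$-bimodule $E$ is $U$-central, so it lies in $\cD_A$ by Proposition~\ref{prop:central}. By Lemma~\ref{lem:image}, multiplication $D\otimes_VA\to E$ is an isomorphism. It respects products because $D$ is the right centralizer of $A$.

We have $V\subseteq Z^r(D)$ since $V=Z^r(E)$, and $V\subseteq Z^l(D)$ since $V\subseteq A$. So $D$ is an algebra in $\loc{V}$. As $D$ and $A$ generate $E$, we have $Z^r(D)=Z^r(E)=V$.

Finally, let $J$ be an ideal of $D$. As in the proof of Lemma~\ref{lem:onesided}, $JA$ is an ideal of $E$ with $JA\cap D=J$. Hence $D$ is simple, and so it is Azumaya.
\end{proof}

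\subsection{Algebras with the same centers}

Since $U$ is the left center, multiplication is a morphism of algebras $V\otimes U\to A$. If $V$ and $U$ are separable, then $V\otimes U$ is exact, and at least one of its simple factors has non-zero image in $A$. We say that such a factor \emph{occurs} in $A$.

\begin{proposition}\label{prop:same-centers}
Assume that $U$ and $V$ are separable. Let $A'$ be a simple algebra whose left and right centers are identified with $U$ and $V$. If some simple factor $T$ of $V\otimes U$ occurs in both $A$ and $A'$, then $A'$ is Morita equivalent to $D\otimes_VA$ for an Azumaya algebra $D$ in $\loc{V}$.
\end{proposition}

\begin{proof}
Consider the $(A,A')$-bimodule $X=A\otimes_{V\otimes U}A'$. We first show that $X\neq0$. It has a direct summand $N\otimes_TN'$, where $N=AT$ and $N'=TA'$ are non-zero $T$-modules. The functor $-\otimes_TN'\colon\rmod{T}\to\cC$ is $\cC$-linear, hence exact. If it vanished on $N$, it would vanish on every object by Proposition~\ref{prop:EO}(i). This is impossible, as $T\otimes_TN'=N'$.

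Next, $X$ is $U$-central. Indeed, the left action of $U$ can be moved across $A$ by $\psi_{U,A}$, then across the tensor product, and then across $A'$ by $\psi_{U,A'}$. In the same way, $X$ is $V$-central.

Let $E=\iEnd(X)$, computed in $\rmod{A'}$. By Proposition~\ref{prop:EO}(ii), $E$ is simple and $X$ is an invertible $(E,A')$-bimodule. The left action of $A$ gives a morphism of algebras $\iota\colon A\to E$, which is a monomorphism because $A$ is simple.

Lemma~\ref{lem:morita} provides an isomorphism from $U=Z^l(A')$ to $Z^l(E)$, through which $U$ acts on $X$ by $\rho\,\psi_{U,X}$. As $X$ is $U$-central, $U$ acts through $\iota$ by the same formula. A morphism to $\iEnd(X)$ is determined by the action it induces on $X$, so $\iota(U)=Z^l(E)$. Similarly, $\iota(V)=Z^r(E)$. Proposition~\ref{prop:double} now gives $E\cong D\otimes_VA$.
\end{proof}

\section{The classification of perfect module categories}\label{sec:classification}

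By Proposition~\ref{prop:same-centers}, a perfect simple algebra is determined up to twisting by a triple $(U,V,T)$. We now show that there are only finitely many such triples, and that twisting loses only a finite amount of information.

\subsection{Rigidity of separable commutative algebras}

In the next lemma, the extension is not assumed to split as an extension of objects in $\cC$.

\begin{lemma}\label{lem:split}
Let $V$ be a separable commutative algebra. Let $B$ be an algebra with an ideal $I$ such that $I^2=0$, $B/I=V$ and $I\cong V$ as a $V$-bimodule. Then $B\to V$ has a section as a morphism of algebras.
\end{lemma}

\begin{proof}
We use the bimodule form of the conormal sequence, cf.\ \cite{CQ}. Since $\otimes$ is exact, the bar complex $V\otimes B^{\otimes\bullet}\otimes V$ computes the objects $\Tor^B_\bullet(V,V)$. Let $N$ be the cokernel of its differential $V\otimes B\otimes B\otimes V\to V\otimes B\otimes V$. Inserting units on both sides gives a derivation $d\colon B\to N$.

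The sequence $0\to I\to B\to V\to0$ yields $\Tor_1^B(V,V)\cong V\otimes_BI=I$, and the inclusion of this homology object into $N$ is the restriction of $d$ to $I$. The image of $N$ in $V\otimes V$ is $K_V$. We thus have an exact sequence of $V$-bimodules
\begin{equation}\label{eq:conormal}
0\longrightarrow I\xrightarrow{\;d\;}N\longrightarrow K_V\longrightarrow0.
\end{equation}

As in the proof of Proposition~\ref{prop:central}, $V$-bimodules are left modules over $V\otimes V^\psi=V\otimes V$. Because $V$ is commutative, the bimodule $V\otimes V$ corresponds to the regular module. The algebra $V\otimes V$ is exact, so it is a product $K'\times K_V$. Now $I\cong V$ is annihilated by $K_V$, while $K_V$ is annihilated by $K'$. The two ends of \eqref{eq:conormal} therefore lie in different direct summands of the category of modules, and the sequence splits.

Let $r\colon N\to I$ be a retraction. Then $rd\colon B\to I$ is a derivation that restricts to the identity on $I$. Its kernel is a subalgebra complementary to $I$.
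\end{proof}

\begin{theorem}\label{thm:finite}
Up to isomorphism, $\cC$ contains only finitely many simple separable commutative algebras, and each has a finite automorphism group.
\end{theorem}

\begin{proof}
Let $P=\bigoplus_SP_S$ be the sum of the projective covers of the simple objects $S$ of $\cC$, and put $\omega=\Hom(P,-)$. Let $V$ be a simple separable commutative algebra.

We first bound $\dim\omega(V)$. Right ideals of $V$ are two-sided, so $V$ is a simple object of $\rmod{V}$. The dimension of
\[
\Hom_\cC(P_S,V)=\Hom_{\rmod{V}}(P_S\otimes V,V)
\]
is thus at most the multiplicity of $V$ as a composition factor of $P_S\otimes V$ in $\rmod{V}$. Comparing Frobenius--Perron dimensions in $\cC$, this multiplicity is at most $\FPdim(P_S)$. Hence $\dim\omega(V)\leq\FPdim(P)$, and it suffices to consider a fixed value $n=\dim\omega(V)$.

The functor $\omega$ identifies $\cC$ with the category of finite-dimensional modules over $\Lambda=\End(P)^{\mathrm{op}}$. The tensor product becomes
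\[
\omega(X\otimes Y)=\omega(P\otimes P)\otimes_{\Lambda\otimes\Lambda}\bigl(\omega(X)\otimes_\Bbbk\omega(Y)\bigr),
\]
and the associativity and unit constraints are induced by isomorphisms of finite-dimensional bimodules, cf.\ \cite[Sec.~3.1]{CSZ}. For a commutative $\Bbbk$-algebra $F$, the same formulas make the $(\Lambda\otimes F)$-modules a monoidal category.

Let $\cX_n(F)$ be the set of $F$-linear $\Lambda$-module structures on $F^n$ together with an algebra structure in this monoidal category. The action, product and unit are given by finitely many structure constants subject to polynomial equations. So $\cX_n$ is an affine scheme of finite type. The group $GL_n$ acts on it, and the orbits of $\Bbbk$-points are the isomorphism classes of algebras $A$ with $\dim\omega(A)=n$.

Let $x$ be a point representing $V$. A tangent vector at $x$ is a point of $\cX_n(\Bbbk[\epsilon]/\epsilon^2)$ above $x$. It defines an algebra $B$ in $\cC$, and the ideal $I=\epsilon B$ satisfies the hypotheses of Lemma~\ref{lem:split}. A section $V\to B$ extends to an isomorphism $V\otimes\Bbbk[\epsilon]/\epsilon^2\to B$ that is the identity modulo $\epsilon$. Thus every tangent vector at $x$ is tangent to the orbit. It follows that $\cX_n$ is smooth at $x$, of the same dimension as the orbit, and hence that the orbit is open. A scheme of finite type has only finitely many pairwise disjoint non-empty open subsets. This proves the first claim.

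For $g\in\Aut(V)$, the kernel of $m(g\otimes\id)$ is a maximal ideal of $V\otimes V$, and it determines $g$. The exact algebra $V\otimes V$ has only finitely many maximal ideals.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
There are finitely many perfect simple algebras $A_1,\dots,A_n$ in $\cC$, with right centers $V_1,\dots,V_n$, such that the following hold.
\begin{enumerate}[(i)]
\item For each $i$, the assignment $D\mapsto\rmod{(D\otimes_{V_i}A_i)}$ defines a map from $\Pic(\loc{V_i})$ to the set of equivalence classes of indecomposable perfect $\cC$-module categories.
\item Every indecomposable perfect $\cC$-module category lies in the image of one of these maps.
\item Each fiber of the $i$-th map has at most $|\Aut Z^l(A_i)|\cdot|\Aut V_i|$ elements, and this number is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix representatives of the isomorphism classes of simple separable commutative algebras. Consider triples $(U,V,T)$, where $U$ and $V$ are among these representatives and $T$ is a simple factor of $V\otimes U$. By Theorem~\ref{thm:finite}, there are finitely many triples. Say that a simple algebra \emph{realizes} $(U,V,T)$ if its left and right centers can be identified with $U$ and $V$ in such a way that $T$ occurs in it. By Theorem~\ref{thm:separable}, a simple algebra is perfect if and only if it realizes some triple. For each triple that is realized, choose one algebra $A_i$ realizing it.

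Part (i) follows from Lemma~\ref{lem:twist} and Theorem~\ref{thm:separable}. Part (ii) follows from Proposition~\ref{prop:same-centers}.

For (iii), write $A=A_i$, with centers $U$ and $V$. Fix an algebra $A_0$. For each class $D$ such that $D\otimes_VA$ is Morita equivalent to $A_0$, choose an invertible bimodule between them. By Lemmas~\ref{lem:morita} and~\ref{lem:twist}, it induces a pair of isomorphisms $U\cong Z^l(A_0)$ and $V\cong Z^r(A_0)$. There are at most $|\Aut U|\cdot|\Aut V|$ such pairs, so it suffices to show that the pair determines the class of $D$.

Suppose that $D_1$ and $D_2$ give the same pair. Composing the two Morita equivalences, we obtain an invertible $(D_1\otimes_VA,\,D_2\otimes_VA)$-bimodule $X$ that induces the identity on $U$ and on $V$. Thus $X$ and its inverse are both $U$-central and $V$-central. By Proposition~\ref{prop:central}, as $A$-bimodules they lie in the essential image of the functor
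\[
-\otimes_VA\colon\ \loc{V}\longrightarrow\bimod{A}.
\]
The actions on $X$ and its inverse, and the isomorphisms witnessing invertibility, are morphisms in the monoidal category $\bimod{A}$. The above functor is exact, monoidal and fully faithful. Hence this Morita equivalence comes from a Morita equivalence between $D_1$ and $D_2$ in $\loc{V}$.
\end{proof}

\begin{corollary}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\cC$ has only finitely many indecomposable perfect module categories.
\item $\Pic(\loc{V})$ is finite for every simple separable commutative algebra $V$ in $\cC$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:classification}(ii), the second statement implies the first. For the converse, note that the proof of Theorem~\ref{thm:classification}(i) and (iii) applies to any perfect simple algebra, in particular to $A=V$.
\end{proof}

\section{Hopf algebra examples}\label{sec:hopf}

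We finish by applying the criteria of Section~\ref{sec:products} to modules over quasi-triangular Hopf algebras.

\subsection{Finite group schemes}

\begin{example}
Let $\cC$ be the symmetric category of representations of a finite group scheme $G$. The spectrum of a simple commutative algebra in $\cC$ has a $\Bbbk$-point, whose orbit is a closed $G$-stable subscheme and hence the whole spectrum. So the two centers of an indecomposable exact module category $\cM$ both equal $\cO(G/H)$ for some subgroup scheme $H$.

If $\cN$ has center $\cO(G/K)$, then Corollary~\ref{cor:product} says that $\cM\boxtimes_\cC\cN$ is exact if and only if the scheme $G/H\times G/K$ is a disjoint union of $G$-orbits. In this case, its indecomposable summands are indexed by the orbits.

The separability idempotent of an ordinary commutative algebra is unique, hence $G$-invariant. So $\cO(G/H)$ is separable in $\cC$ if and only if $G/H$ is \'etale. By Theorem~\ref{thm:separable}, $\cM$ is perfect if and only if $H$ contains the identity component of $G$. In particular, for a finite group $G$, every exact module category is perfect in every characteristic.
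\end{example}

\subsection{Small quantum groups}

Let $H$ be a finite-dimensional Hopf algebra with universal R-matrix $R=R^{(1)}\otimes R^{(2)}$. The braiding on $\cC=\lmod{H}$ is $v\otimes w\mapsto R^{(2)}w\otimes R^{(1)}v$.

\begin{proposition}\label{prop:graded}
Suppose that $H=\bigoplus_{j\in\mathbb Z}H_j$ is a graded Hopf algebra and that $R\in\bigoplus_{j\geq0}H_j\otimes H_{-j}$. Then, for $j\neq0$, the subspace $H_j$ acts by zero on every simple separable commutative algebra $V$ in $\cC$.
\end{proposition}

\begin{proof}
The grading defines an action $t\mapsto\gamma_t$ of $\mathbb G_m$ on $H$ by Hopf algebra automorphisms that fix $R$. Pulling back the $H$-action along $\gamma_t$ gives a family $V^t$ of simple separable commutative algebras.

The proof that these algebras have open orbits, in Theorem~\ref{thm:finite}, works for any projective generator $P$. Taking $P=H$, the family $V^t$ is a morphism $\mathbb G_m\to\cX_n$, where $n=\dim V$. Its image lies in a disjoint union of open orbits. As $\mathbb G_m$ is connected, $V^t\cong V$ for all $t$.

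Consider the linear algebraic group $\Gamma$ of pairs $(t,\phi)$, where $\phi$ is an automorphism of the $\Bbbk$-algebra $V$ with $\phi(hv)=\gamma_t(h)\phi(v)$ for all $h$ and $v$. We have shown that $\Gamma\to\mathbb G_m$ is surjective, so its restriction to a maximal torus is surjective too. Hence $\Gamma$ has a cocharacter whose composite with this projection is $t\mapsto t^e$ for some $e\geq1$. This cocharacter defines an algebra grading $V=\bigoplus_sV_s$ with $H_jV_s\subseteq V_{s+ej}$.

The $\Bbbk$-algebra underlying $V$ is separable, so it has no non-zero nilpotent ideals. Commutativity of $V$ in $\cC$ means that
\[
vw=(R^{(2)}w)(R^{(1)}v)\qquad\text{for all }v,w\in V.
\]
Let $s$ be the largest degree with $V_s\neq0$. Elements of non-negative degree in $H$ preserve $V_s$, so this identity gives $V_sV\subseteq VV_s$. Therefore $VV_s$ is an ideal of the $\Bbbk$-algebra $V$, and its square lies in $VV_sV_s$. If $s>0$, this square is zero, which is a contradiction.

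If instead $s$ is the smallest degree, then the identity gives $VV_s\subseteq V_sV$, and $s<0$ is excluded in the same way. So $V=V_0$, and the claim follows.
\end{proof}

Now let $\Bbbk=\mathbb C$, let $\mathfrak g$ be a simple Lie algebra, and let $q$ be a root of unity of odd order $\ell$ for which the small quantum group $u_q(\mathfrak g)$ and its standard R-matrix are defined. The algebra is generated by elements $E_i,F_i,K_i$ with $K_i^\ell=1$, and $[E_i,F_i]$ is a non-zero multiple of $K_i-K_i^{-1}$. Give $E_i$, $F_i$ and $K_i$ the degrees $1$, $-1$ and $0$. The standard R-matrix is homogeneous of total degree zero and lies in $u_q(\mathfrak b_+)\otimes u_q(\mathfrak b_-)$, so Proposition~\ref{prop:graded} applies.

\begin{theorem}\label{thm:uq}
For $\cC=\lmod{u_q(\mathfrak g)}$, the following are equivalent for an indecomposable $\cC$-module category $\cM$:
\begin{enumerate}[(i)]
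\item $\cM$ is fully exact.
\item $\cM$ is perfect.
\item $\cM$ is invertible.
\end{enumerate}
In particular, the $\cC$-module category $\Vect$ is not fully exact.
\end{theorem}

\begin{proof}
Let $V$ be a simple separable commutative algebra in $\cC$. By Proposition~\ref{prop:graded}, all $E_i$ and $F_i$ act on $V$ by zero. Then $K_i^2$ acts as the identity, and so does $K_i$, since $\ell$ is odd. Thus $V$ is an ordinary simple commutative algebra with trivial action, that is, $V=\one$.

By Corollary~\ref{cor:only-unit}, (i) implies (iii). By Lemma~\ref{lem:invertible} and Theorem~\ref{thm:separable}, (iii) implies (ii). Finally, (ii) implies (i) by definition.

By \cite[Sec.~8.1]{GL}, $\Vect$ is invertible if and only if the map $u_q(\mathfrak g)^*\to u_q(\mathfrak g)$, $f\mapsto R^{(1)}f(R^{(2)})$, is surjective. The image of this map lies in the proper subalgebra $u_q(\mathfrak b_+)$. So $\Vect$ is not invertible, and hence not fully exact.
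\end{proof}

\end{document}
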